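# A Short Proof that Rerouting Shortest Paths is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Shortest Path Reconfiguration problem, two shortest $st$-paths of an unweighted graph are given. One has to decide whether the first can be turned into the second by exchanging one vertex at a time, using only shortest $st$-paths. Bonsma proved that this problem is PSPACE-complete. A short, self-contained proof of his theorem is given. It uses a single graph construction, in which a path spells the beginning of one Turing machine configuration and the end of a neighboring one. Correctness follows by the pigeonhole principle. The graphs obtained are bipartite and have bounded bandwidth.

## 1 Introduction

This note concerns the *Shortest Path Reconfiguration (SPR) Problem* of Kamiński, Medvedev and Milanič [8]. Let $G$ be a graph with unit edge lengths, and let $s,t\in V(G)$. The *solution graph* $\mathrm{SP}(G,s,t)$ has the shortest $st$-paths of $G$ as its vertices, with an edge between any two that differ in exactly one vertex. Its edges are called *rerouting steps*, and its walks *rerouting sequences*. Given $G,s,t$ and two shortest $st$-paths, SPR asks whether a rerouting sequence joins them.

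Bonsma [2] showed that SPR is PSPACE-complete, although finding a shortest path is easy. He reduced from the reconfiguration of 4-colorings, using one main strand of vertex gadgets and six further strands for every vertex of the colored graph. The hardness of that source problem [3] rests in turn on the constraint logic of Hearn and Demaine [6].

The simplest proof known to us is due to Wrochna [13], and is the one on which later work builds (see e.g. [4,10]). It also covers graphs of bounded bandwidth, and consists of four reductions:

1. A Turing machine is expressed by symmetric rules that rewrite two adjacent letters.
2. Each rule that changes both letters is split, using two new letters, into four rules that change only one.
3. The resulting system is encoded by walks in a digraph $H$, whose vertices are pairs of letters, end markers, and a special symbol for every rule.
4. $H$ is unrolled into a layered graph.

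The work lies in the second and third reductions. Each needs its own decoding map to show that half-executed rules do no harm, and the third is verified by a case analysis.

We keep the classical first step, and replace the other three by one construction. Rules are not split, and there are no auxiliary letters or gadgets for rules. The graph has two identical strands, each of which stores a word by its overlapping windows of six letters. A shortest path crosses once from the upper to the lower strand, and its two parts describe words that are at most one rule application apart. Sliding the crossing from one end of the graph to the other applies the rule. For the converse, we splice the two parts at three consecutive places. The pigeonhole principle shows that one of these splices recovers a word that a given rerouting step leaves intact.

Several ingredients are borrowed. Moving a path from one strand to another, layer by layer, comes from [2]. The strands are layered de Bruijn graphs, and the pairs of letters in [13] are windows of width two. Storing two neighboring configurations redundantly, so that one survives every step, also occurs in the work of Hirahara and Ohsaka on inapproximability [7]. To our knowledge, the two-strand reduction and its analysis by splicing are new.

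Section 2 recalls the translation of machines into rules, with proof. Section 3 contains the reduction. The only result used without proof is Savitch's Theorem, $\mathrm{NPSPACE}=\mathrm{PSPACE}$ [12], which is needed only for membership in PSPACE.

## 2 Preliminaries

Graphs are simple and undirected. For a finite alphabet $\Sigma$, we write a word $x\in\Sigma^n$ as $x_1\ldots x_n$, and call $1,\ldots,n$ its *positions*. A *rule* is an unordered pair of words of length two. Given a set $R$ of rules, a *move* replaces two adjacent letters that form one side of a rule by the other side.

We write $x\approx y$ if $x=y$ or one move turns $x$ into $y$. The words $x$ and $y$ are *equivalent*, written $x\sim y$, if a sequence of zero or more moves turns $x$ into $y$.

The next lemma is classical. The argument goes back to Post [11]; see [1,9] for bounded space, and [13, Theorem 1] for this form.

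**Lemma 1** *For every language $A$ in PSPACE, there are an alphabet $\Sigma$, a set of rules $R$, and a polynomial time algorithm that maps every input $w$ to two words $\alpha,\beta$ over $\Sigma$ of equal length, such that $w\in A$ if and only if $\alpha\sim\beta$.*

*Proof:* Let $M$ be a deterministic one-tape Turing machine for $A$, with state set $K$ and tape alphabet $\Gamma$. We make the usual assumptions. On input $w$, $M$ visits only the first $n$ cells, where $n>|w|$ is a polynomial in $|w|$. Its head moves in every step. It accepts only with a blank tape and its head on the first cell, in a unique state that has no transitions.

Let $\Sigma=\Gamma\cup(K\times\Gamma)$. A *configuration* is a word in $\Sigma^n$ with exactly one letter from $K\times\Gamma$, which marks the head. For every transition that reads $a$ in state $q$, writes $b$ and enters state $p$, and for every $e\in\Gamma$, introduce the rule

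$$\{\,(q,a)\,e,\ \ b\,(p,e)\,\}\qquad\text{or}\qquad\{\,e\,(q,a),\ \ (p,e)\,b\,\},$$

according to whether the head moves right or left. A move then turns a configuration into its successor or into one of its predecessors. Let $\alpha$ be the initial configuration and $\beta$ the accepting one.

If $M$ accepts $w$, its run shows that $\alpha\sim\beta$. For the converse, let $S$ be the set of configurations from which $M$ runs to $\beta$ within the $n$ cells. This set is closed under taking predecessors. It is also closed under taking successors, since $M$ is deterministic and $\beta$ has no successor. So $S$ contains every word equivalent to $\beta$. Hence $\alpha\sim\beta$ implies that $M$ accepts $w$. □

## 3 PSPACE-completeness

Fix $\Sigma$ and $R$, and let $\alpha,\beta\in\Sigma^n$. We construct a graph $G$ with two shortest $st$-paths $P_\alpha$ and $P_\beta$, which are joined by a rerouting sequence exactly when $\alpha\sim\beta$. All words below have length $n$.

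Let $d=n+6$. For $i\in\{0,\ldots,d\}$, define the *window*

$$W_i=\{i-5,\ldots,i\}\cap\{1,\ldots,n\}.$$

So position $j$ lies precisely in $W_j,\ldots,W_{j+5}$, and $W_0$ and $W_d$ are empty. A vertex of $G$ consists of a strand (upper or lower), an index $i$, and an assignment of letters to $W_i$. For a word $x$, we denote

$$u_i(x)=(\text{upper},\,i,\,x|_{W_i})\quad(0\le i<d),\qquad\quad v_i(x)=(\text{lower},\,i,\,x|_{W_i})\quad(0<i\le d).$$

Words that agree on $W_i$ thus name the same vertex. The vertices with index $i$ form the *layer* $L_i$. Layer $L_0$ has a single vertex $s$, which is upper, and $L_d$ has a single vertex $t$, which is lower. For all words $x$, and all $i$ for which the end vertices are defined, $G$ has the following edges:

- the *strand edges* $u_i(x)u_{i+1}(x)$ and $v_i(x)v_{i+1}(x)$;
- the *cross edges* $u_i(x)v_{i+1}(y)$, where $y=x$, or $y$ results from $x$ by a move at two positions of $W_i\cup W_{i+1}$.

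This completes the construction of $G$. For words $x\approx y$ and $k\in\{0,\ldots,d-1\}$, define

$$P_k(x,y)=u_0(x),\ldots,u_k(x),\ v_{k+1}(y),\ldots,v_d(y).$$

We abbreviate $P_0(x,x)$ to $P_x$. In particular, this defines $P_\alpha$ and $P_\beta$.

**Proposition 2** *The shortest $st$-paths of $G$ are exactly the sequences $P_k(x,y)$ with $x\approx y$.*

*Proof:* Let $x\approx y$. To see that $P_k(x,y)$ is a path, only the pair $u_k(x),v_{k+1}(y)$ needs to be checked. If $x$ and $y$ agree on $W_k\cap W_{k+1}$, then this pair equals $u_k(z),v_{k+1}(z)$ for some word $z$. Otherwise, the move from $x$ to $y$ changes a position in $W_k\cap W_{k+1}$, so both of its positions lie in $W_k\cup W_{k+1}$. Either way we have a cross edge. Since all edges join consecutive layers, the distance from $s$ to $t$ is $d$, and $P_k(x,y)$ is a shortest path.

Conversely, a shortest $st$-path $P$ visits $L_0,\ldots,L_d$ in order. No edge joins a lower vertex to an upper vertex of the next layer. So $P$ consists of upper vertices, one cross edge $u_k(x)v_{k+1}(y)$, and then lower vertices. Choose $x,y$ as in the definition of cross edges.

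The two ends of a strand edge agree on their common positions. Therefore the upper vertices of $P$ consistently assign a letter to every position $j\le k$, and the lower vertices do so for every position $j\ge k-4$. In both $x$ and $y$, overwrite the positions $j<k-5$ by these upper letters, and the positions $j>k+1$ by these lower letters. This does not touch $W_k\cup W_{k+1}$, so still $x\approx y$, and now $P=P_k(x,y)$. □

A move is simulated by sliding the cross edge along the whole graph.

**Lemma 3** *If $\alpha\sim\beta$, then $G$ admits a rerouting sequence from $P_\alpha$ to $P_\beta$.*

*Proof:* It is enough to join $P_x$ and $P_y$ when $x\approx y$. The paths $P_0(x,y),P_1(x,y),\ldots,P_{d-1}(x,y)$ form a rerouting sequence from $P_y$ to the path $s,u_1(x),\ldots,u_{d-1}(x),t$. The same argument with $y=x$ joins $P_x$ to this path as well. □

The converse is based on the following lemma, which is illustrated in Figure 1.

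**Lemma 4** *Let $x\approx y$ and $x'\approx y'$. If $P_k(x,y)$ and $P_{k'}(x',y')$ differ in at most one vertex, then $\{x,y\}$ and $\{x',y'\}$ have a word in common.*

*Proof:* Assume $k\le k'$. The paths use different strands in the layers $L_{k+1},\ldots,L_{k'}$, so $k'\le k+1$. Hence both are in the upper strand up to $L_k$, and both are in the lower strand from $L_{k+2}$ on. Of any two layers, there is one in which the paths coincide. Applying this to $L_j,L_{j+1}$ and to $L_{j+4},L_{j+5}$, whose windows all contain position $j$, gives respectively

$$x_j=x'_j\ \text{ for all positions } j\le k-1,\qquad y_j=y'_j\ \text{ for all positions } j\ge k-2. \tag{1}$$

For an integer $c$, the *$c$-splice* of $(x,y)$ is the word that agrees with $x$ on the positions $j\le c$, and with $y$ on the positions $j>c$. By (1), the pairs $(x,y)$ and $(x',y')$ have the same $c$-splice for each of the three values $c\in\{k-3,k-2,k-1\}$.

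Since $x$ and $y$ agree outside two adjacent positions, their $c$-splice equals $x$ or $y$, unless they differ at both $c$ and $c+1$. This excludes at most one value of $c$. Likewise, $(x',y')$ excludes at most one value. For a remaining value, the common splice lies in both $\{x,y\}$ and $\{x',y'\}$. □

```
position      ...   k-3     k-2     k-1      k    ...
x = x'        ...    *       *       *
y = y'                       *       *       *    ...
splices                  |       |       |
```

**Fig. 1.** The agreements guaranteed by (1), and the three places where the words are spliced.

**Lemma 5** *If $G$ admits a rerouting sequence from $P_\alpha$ to $P_\beta$, then $\alpha\sim\beta$.*

*Proof:* By Proposition 2, every shortest $st$-path can be written as $P_k(x,y)$ with $x\approx y$. Label it with the equivalence class that contains $x$ and $y$. By Lemma 4, the label does not depend on how the path is written, and it is not changed by a rerouting step. The labels of $P_\alpha$ and $P_\beta$ are the classes of $\alpha$ and $\beta$, so these classes are equal. □

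**Theorem 6** *SPR is PSPACE-complete.*

*Proof:* Let $A$ be a language in PSPACE, and let $w$ be an input. Take $\Sigma,R,\alpha,\beta$ from Lemma 1, and construct $G$, $P_\alpha$ and $P_\beta$. There are $n+7$ layers, each with at most $2|\Sigma|^6$ vertices. The edges between $L_i$ and $L_{i+1}$ can be listed by trying the at most $|\Sigma|^7$ assignments to $W_i\cup W_{i+1}$, and the moves within them. So the construction takes polynomial time. By Lemmas 1, 3 and 5, $w\in A$ if and only if a rerouting sequence joins $P_\alpha$ and $P_\beta$. Thus SPR is PSPACE-hard.

For membership, a nondeterministic machine can guess a rerouting sequence step by step, storing only the current path and a step counter of polynomially many bits. Savitch's Theorem [12] then places SPR in PSPACE. □

## 4 Discussion

The proof also gives the known strengthenings of Theorem 6 to bipartite graphs [2,5] and to bounded bandwidth [13]. Indeed, all edges of $G$ join consecutive layers, so $G$ is bipartite, and numbering its vertices layer by layer shows that its bandwidth is below $4|\Sigma|^6$. This is a constant once a PSPACE-complete language $A$ is fixed. The constant is large: the wide windows are the price paid for avoiding a case analysis.

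The construction accounts for the entire solution graph. By Proposition 2 and the proof of Lemma 3, every shortest $st$-path can be rerouted to some $P_y$. Together with Lemmas 3 and 5, this gives a bijection between the components of $\mathrm{SP}(G,s,t)$ and the equivalence classes of $\Sigma^n$. In particular, $\mathrm{SP}(G,s,t)$ is connected exactly when all words of length $n$ are equivalent. This may be useful for Bonsma's question [2] on the complexity of testing whether the solution graph is connected, which is not addressed here.

## References

1. G. Bauer and F. Otto. Finite complete rewriting systems and the complexity of the word problem. *Acta Informatica*, 21:521–540, 1984.
2. P. Bonsma. The complexity of rerouting shortest paths. *Theoret. Comput. Sci.*, 510:1–12, 2013. arXiv:1009.3217.
3. P. Bonsma and L. Cereceda. Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances. *Theoret. Comput. Sci.*, 410(50):5215–5226, 2009.
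4. N. Bousquet, K. Gajjar, A. Lahiri, and A. E. Mouawad. Parameterized shortest path reconfiguration. In *IPEC 2024*. arXiv:2406.12717.
5. K. Gajjar, A. V. Jha, M. Kumar, and A. Lahiri. Reconfiguring shortest paths in graphs. In *AAAI 2022*. arXiv:2112.07499.
6. R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.*, 343:72–96, 2005.
7. S. Hirahara and N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. In *STOC 2024*.
8. M. Kamiński, P. Medvedev, and M. Milanič. Shortest paths between shortest paths. *Theoret. Comput. Sci.*, 412(39):5205–5210, 2011.
9. H. R. Lewis and C. H. Papadimitriou. Symmetric space-bounded computation. *Theoret. Comput. Sci.*, 19:161–187, 1982.
10. A. E. Mouawad and S. Siebertz. Mobile constraint logic and token sliding on outerplanar graphs. arXiv:2612.37995, 2026.
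11. E. L. Post. Recursive unsolvability of a problem of Thue. *J. Symbolic Logic*, 12:1–11, 1947.
12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.*, 4:177–192, 1970.
13. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. System Sci.*, 93:1–10, 2018. arXiv:1405.0847.
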